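\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\var}{var}
\newcommand{\varbar}{\overline{\var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cov}{\mathcal{V}^*}

\title{Sign variation, Pl\"ucker coordinates, and sliding tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karp (2017) showed how to find, from Pl\"ucker coordinates, the largest number of sign changes of a vector in a subspace $V$ of $\R^n$. His result has two parts: a criterion which is exact when $V$ is {\itshape generic}, and an algorithm which makes any $V$ generic without changing the answer. We give short proofs of both parts, for arbitrary oriented matroids. The criterion comes from one identity for sign vectors. The algorithm is analyzed by comparing a single pair of cocircuits, and by sliding tokens along a path or a cycle. The token argument also shortens two of Karp's four perturbation sequences to their optimal length.
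\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec_intro}

\noindent A point $V$ of the {\itshape real Grassmannian} $\Gr_{k,n}$ is a $k$-dimensional subspace of $\R^n$. Write $V$ as the row span of a $k\times n$ matrix. The maximal minors $\Delta_J(V)$ of this matrix, indexed by the $k$-subsets $J$ of $[n]:=\{1,\dots,n\}$, are the {\itshape Pl\"ucker coordinates} of $V$; they are well defined up to a common nonzero factor. We call $V$ {\itshape generic} if none of them vanishes.

For a real sequence $v$, let $\var(v)$ count the sign changes left after its zeros are deleted, with $\var(0):=-1$. Let $\varbar(v)$ be the largest value of $\var$ obtainable by replacing the zeros of $v$ with arbitrary numbers. For instance, $v=(2,0,1,-3)$ has $\var(v)=1$ and $\varbar(v)=3$.

The link between these notions is classical. Gantmakher and Krein \cite{GK}, and independently Schoenberg and Whitney \cite{SW}, proved that $\var\le k-1$ on $V$ exactly when no two Pl\"ucker coordinates of $V$ have opposite signs. Karp \cite{Karp} extended this from $k-1$ to an arbitrary bound $m$. The subspaces obeying such a bound were studied further by Machacek \cite{Machacek}.

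The purpose of this paper is to give a simpler proof of Karp's result. Section~\ref{sec_om} lists the textbook facts about oriented matroids that we use. Section~\ref{sec_criterion} proves the criterion, and Section~\ref{sec_perturb} treats the algorithm. No result of \cite{Karp} is assumed.

\medskip
\noindent Here are the two statements for subspaces.

\begin{thm}[Theorem 1.2 of \cite{Karp}]\label{intro_criterion}
Let $V\in\Gr_{k,n}$ and $m\ge k-1$. For each $(k-1)$-subset $I$ of $[n]$, put $p^I:=(\Delta_{I\cup\{e\}}(V))_{e\in[n]\setminus I}$. \\
(i) If $\var\le m$ on $V$, then $\var(p^I)\le m-k+1$ for every $I$. The converse holds when $V$ is generic. \\
(ii) We have $\varbar\le m$ on $V\setminus\{0\}$ iff $\varbar(p^I)\le m-k+1$ for every $I$ with $p^I\neq0$.
\end{thm}

\noindent(See Theorem~\ref{criterion}.)

\begin{eg}\label{running}
The row span $V$ of $\begin{bmatrix}1&0&1&1\\0&1&2&-1\end{bmatrix}$ is generic, and
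\[
p^{\{1\}}=(1,2,-1),\quad p^{\{2\}}=(1,-1,-1),\quad p^{\{3\}}=(2,-1,-3),\quad p^{\{4\}}=(-1,-1,-3).
\]
So the maximum of $\var$ on $V$ is $2$. It is attained by $(1,-1,-1,2)$.
\end{eg}

For non-generic $V$ the converse in (i) can fail (Example 3.2 of \cite{Karp}). The second statement reduces this case to the generic one.

\begin{thm}[Theorem 1.4 of \cite{Karp}]\label{intro_perturb}
Arbitrarily close to any $V\in\Gr_{k,n}$ there is a generic $V'$ with $\max_{v\in V'}\var(v)=\max_{v\in V}\var(v)$. Hence $\var\le m$ holds on $V$ iff $V'$ passes the test of Theorem~\ref{intro_criterion}(i), and the generic subspaces are dense in $\{V\in\Gr_{k,n}:\var\le m\text{ on }V\}$.
\end{thm}

\noindent(See Theorems~\ref{perturbation} and~\ref{density}.) One obtains $V'$ by repeatedly adding a small multiple of a column to a neighboring column. Karp gives four sequences of such operations, and we recover all four. For the two cyclic sequences, we lower his lengths $k(2n-k-1)$ and $(n-k)(n+k-1)$ to $k(n-2)+n$ and $(n-k)(n-2)+n$. These values are best possible (Remark~\ref{sharp}).

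The proof differs from the one in \cite{Karp}, which is the only earlier proof we know, in three places. First, the three implications of the criterion are argued separately there, one of them by a case division and an extremal choice. Here they all follow from the count in Lemma~\ref{insertion}. Second, the effect of one perturbation is derived there from a description of all the cocircuits of a single element extension. We need to follow only one cocircuit (Lemma~\ref{one_step}). Third, genericity is proved there by shrinking the large hyperplanes, with an inner induction on their coloops. We instead carry one basis directly to any desired $k$-set (Lemma~\ref{tokens}).

\begin{rmk}
Several ingredients are not ours. The perturbations and the four sequences are Karp's, as is the plan of working with cocircuits, including the composition used for Theorem~\ref{criterion}(i). Formula \eqref{update} is a form of his Lemma 3.7, and Lemma~\ref{one_step}(iii) is implicit in the proof of his Lemma 3.11.

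Lemma~\ref{insertion} is a relative of the identity $\var(v)+\varbar((v_1,-v_2,v_3,\dots))=n-1$ of \cite{GK}. The cancellation of signs behind it also appears in work of B\'ar\'any, Matou\v{s}ek, and P\'or (Lemma 3.1 of \cite{BMP}), who proved the forward implication of Theorem~\ref{intro_criterion}(i) for $m=k$ in the setting of generic polygonal paths. Our tokens trace out nonintersecting paths as in Lindstr\"om's lemma \cite{Lindstrom}, and the rotation used on the cycle is the usual device from the cycle lemma \cite{DM}.
\end{rmk}

\section{Background on oriented matroids}\label{sec_om}

\noindent Our reference is \cite{BLSWZ}. We assume $0<k<n$ from now on. (For $k\in\{0,n\}$ there is just one oriented matroid, and Karp's statements are trivial.)

We identify the signs $+,-$ with $1,-1$. For $x,y\in\{0,+,-\}$, let $x\circ y$ be $x$ if $x\ne0$, and $y$ otherwise. The {\itshape composition} $X\circ Y$ of sign vectors is taken entrywise. We write $X\le Y$ if $Y$ agrees with $X$ on the support of $X$. Thus $\varbar(X)=\max_{Y\ge X}\var(Y)$; the function $\var$ preserves this order, and $\varbar$ reverses it.

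An oriented matroid $\M$ of rank $k$ on $[n]$ is determined by its set $\cov(\M)\subseteq\{0,+,-\}^n$ of {\itshape covectors}, whose minimal nonzero elements are the {\itshape cocircuits}. It is also determined by its {\itshape chirotope}, a nonzero alternating function $\chi:[n]^k\to\{0,+,-\}$ defined up to a global sign. For a $k$-set $J$, we write $\chi(J)$ for the value on the increasing list of its elements. The {\itshape bases} are the $J$ with $\chi(J)\ne0$, and their subsets are called {\itshape independent}. A {\itshape coloop} is an element common to all bases, and $\M$ is {\itshape uniform} if all $k$-sets are bases. We write $\M\le\N$ if each covector of $\M$ lies below some covector of $\N$.

A subspace $V\in\Gr_{k,n}$ gives an oriented matroid $\M(V)$. Its covectors are the sign vectors of the elements of $V$, and $\chi(J)$ is the sign of $\Delta_J(V)$.

For $I=\{i_1<\dots<i_{k-1}\}\subseteq[n]$, define the sign vector $C^I$ by
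\[
C^I_e:=\chi(e,i_1,\dots,i_{k-1})\qquad\text{for }e\in[n].
\]
It vanishes on $I$, and it is nonzero iff $I$ is independent.

\begin{prop}[cocircuits; Section 3.5 of \cite{BLSWZ}]\label{cocircuits}
The cocircuits of $\M$ are the vectors $\pm C^I$, where $I$ is an independent $(k-1)$-set.
\end{prop}

\begin{prop}[covectors; 3.7.2, 3.7.5 of \cite{BLSWZ}]\label{covectors}
The set $\cov(\M)$ is closed under negation and composition. If $X\in\cov(\M)$ and $X_e\ne0$, then some cocircuit $K\le X$ has $K_e=X_e$.
\end{prop}

\begin{prop}[deletion; Section 3.5 and 3.7.11 of \cite{BLSWZ}]\label{deletion}
If $j$ is not a coloop of $\M$, then the deletion $\M\setminus j$ has rank $k$. Its covectors and chirotope are the restrictions of those of $\M$ to $[n]\setminus\{j\}$, and its independent sets are those of $\M$ which avoid $j$.
\end{prop}

\begin{prop}[extensions; \cite{LasVergnas}, and 7.1.4, 7.1.8, 7.2.2 of \cite{BLSWZ}]\label{extensions}
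Suppose that $j$ is not a coloop of $\M$. Each cocircuit $C$ of $\M\setminus j$ extends to a unique cocircuit of $\M$; call its $j$th entry $\sigma_\M(C)$. For $i\neq j$ and $\epsilon\in\{+,-\}$, there is a unique oriented matroid $\N$ of rank $k$ on $[n]$ such that $\N\setminus j=\M\setminus j$ and
\[
\sigma_\N(C)=\sigma_\M(C)\circ\epsilon C_i\qquad\text{for all cocircuits $C$ of $\M\setminus j$}.
\]
\end{prop}

The last result serves only to make sense of the following definition.

\begin{defn}[perturbation; Definition 3.6 of \cite{Karp}]\label{defn_perturbation}
The oriented matroid $\N$ above is the {\itshape $i\to_\epsilon j$-perturbation} of $\M$. If $j$ is a coloop, the perturbation is $\M$ itself.
\end{defn}

For $\M=\M(V)$, the first three propositions are elementary linear algebra, and the perturbation is a column operation (see the proof of Theorem~\ref{density}).

\section{Reading sign changes from the chirotope}\label{sec_criterion}

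\noindent For a $(k-1)$-set $I$, put $s^I:=(\chi(I\cup\{e\}))_{e\in[n]\setminus I}$. Since $\chi$ is alternating,
\begin{equation}\label{twist}
C^I_e=(-1)^{|I\cap[e]|}s^I_e\qquad\text{for }e\notin I.
\end{equation}

\begin{thm}\label{criterion}
Let $\M$ be an oriented matroid of rank $k$ on $[n]$, and let $I$ range over its independent $(k-1)$-sets. Then
\begin{align*}
\textnormal{(i)}&& \max_{X\in\cov(\M)}\var(X)&\ \ge\ k-1+\max_I\var(s^I),\\
\textnormal{(ii)}&& \max_{X\in\cov(\M)\setminus\{0\}}\varbar(X)&\ =\ k-1+\max_I\varbar(s^I).
\end{align*}
If $\M$ is uniform, then (i) is an equality.
\end{thm}

The remaining $(k-1)$-sets have $s^I=0$ and $\var(s^I)=-1$. So this is Theorem 3.1 of \cite{Karp}, and for $\M=\M(V)$ it is Theorem~\ref{intro_criterion}. The reason for it is that each element of $I$ contributes exactly one sign change.

\begin{lem}[inserting free entries]\label{insertion}
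Let $I\subseteq[n]$, and let $s$ be a nonzero sign vector on $[n]\setminus I$. Define $X$ by $X_e:=0$ for $e\in I$ and $X_e:=(-1)^{|I\cap[e]|}s_e$ for $e\notin I$. \\
(i) The maximum of $\var(Y)$, over all $Y$ equal to $X$ outside $I$, is $|I|+\var(s)$. \\
(ii) We have $\varbar(X)=|I|+\varbar(s)$.
\end{lem}

\noindent In Example~\ref{running}, the set $I=\{2\}$ gives $s^I=(+,-,-)$ and $C^I=(+,0,+,+)$, so that $\varbar(C^I)=2=1+\varbar(s^I)$.

\begin{proof}
(i) The support of $s$ cuts $I$ into blocks, which we may fill independently. A block of size $r$ lying before or after the whole support yields at best $r$ sign changes. Now take consecutive elements $e<f$ of the support, with $r\ge0$ elements of $I$ between them. Alternating signs starting from $X_e$ yields $r$ changes, and a total of $r+1$ is possible exactly when $X_f=-(-1)^rX_e$, that is, when $s_f=-s_e$. Summing over the blocks gives $|I|+\var(s)$.

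(ii) Fill the zeros of $X$ first outside $I$ and then on $I$. The first stage amounts to replacing $s$ by some $s'\ge s$. By (i), the best outcome of the second stage is then $|I|+\var(s')$. Maximize over $s'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By \eqref{twist}, the lemma applies with $s=s^I$ and $X=C^I$.

(i) Extend $I$ to a basis $B$. For $i\in I$, the cocircuit $C^{B\setminus\{i\}}$ is nonzero at $i$ and zero on the rest of $I$. Composing $C^I$ with these cocircuits, suitably signed, gives a covector above $C^I$ with any prescribed nonzero signs on $I$. Hence every $Y$ in Lemma~\ref{insertion}(i) lies below a covector.

(ii) Each nonzero covector lies above a cocircuit, and $\varbar$ reverses order. So the maximum on the left is attained at some $\pm C^I$, and Lemma~\ref{insertion}(ii) applies.

If $\M$ is uniform, then $s^I$ has no zeros and $\varbar(s^I)=\var(s^I)$. As $\var\le\varbar$, part (ii) gives the reverse of inequality (i).
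\end{proof}

\section{Perturbing to a uniform oriented matroid}\label{sec_perturb}

\noindent We consider four sequences of perturbations, each read from left to right:
\begin{enumerate}
\item[(A)] $k$ repetitions of the round
\[
1\to2,\ 2\to3,\ \dots,\ (n-1)\to n,\ n\to(n-1),\ \dots,\ 2\to1;
\]
\item[(A$'$)] $n-k$ repetitions of the same round with every arrow reversed;
\item[(B)] any $k(n-2)+n$ or more consecutive terms of the periodic sequence with round
\[
1\to2,\ 2\to3,\ \dots,\ (n-1)\to n,\ n\to1;
\]
\item[(B$'$)] any $(n-k)(n-2)+n$ or more consecutive terms of the same periodic sequence with every arrow reversed.
\end{enumerate}
Given $m$, we attach the sign $\epsilon=(-1)^m$ to the terms $n\to1$ of (B) and $1\to n$ of (B$'$), and the sign $\epsilon=+$ to all other terms.

\begin{thm}\label{perturbation}
Let $\M$ be an oriented matroid of rank $k$ on $[n]$, and let $m\ge k-1$. Let $\N$ be the result of applying one of the four sequences to $\M$. Then $\N$ is uniform, $\M\le\N$, and the following are equivalent: \\
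(i) $\var\le m$ on $\cov(\M)$; \\
(ii) $\var\le m$ on $\cov(\N)$; \\
(iii) $\var((\chi_\N(I\cup\{e\}))_{e\in[n]\setminus I})\le m-k+1$ for every $(k-1)$-set $I$.
\end{thm}

This contains Theorem 3.14 of \cite{Karp}, whose two cyclic sequences exceed our lower limits by $(k-1)(n-k)$ and $(n-k-1)k$ terms, respectively. We begin with a single step.

\begin{lem}[one perturbation]\label{one_step}
Let $\N$ be the $i\to_\epsilon j$-perturbation of $\M$. \\
(i) The bases of $\N$ are the bases of $\M$, together with the sets $(B\setminus\{i\})\cup\{j\}$ where $B$ is a basis of $\M$ with $i\in B$ and $j\notin B$. \\
(ii) We have $\M\le\N$. \\
(iii) Every $Z\in\cov(\N)$ with $Z_j\notin\{0,\epsilon Z_i\}$ is a covector of $\M$.
\end{lem}

\begin{proof}
All three claims are trivial if $j$ is a coloop, so assume it is not. Sign the two chirotopes so that they agree on $\M\setminus j=\N\setminus j$. Let $I$ be a $(k-1)$-set avoiding $j$, and let $D^I$ be the analogue of $C^I$ for $\N$. Then $C^I$ and $D^I$ agree outside $j$, and
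\begin{equation}\label{update}
D^I_j=C^I_j\circ\epsilon C^I_i.
\end{equation}
Indeed, if $I$ is independent, then $C^I$ and $D^I$ extend the same cocircuit of $\M\setminus j$, and \eqref{update} is the definition of $\N$. Otherwise both sides vanish. In particular, $I\cup\{j\}$ is a basis of $\N$ iff $I\cup\{j\}$ or $I\cup\{i\}$ is a basis of $\M$. This proves (i).

We prove (ii) and (iii) together. Let $Z$ be a covector of one of $\M,\N$. By Proposition~\ref{deletion}, it agrees outside $j$ with a covector $Z'$ of the other. If $Z_j=0$ then $Z\le Z'$, so assume $Z_j\neq0$. Choose a cocircuit $K\le Z$ with $K_j=Z_j$. It has the form $\pm C^I$ or $\pm D^I$, respectively, where $j\notin I$.

If $C^I_j\ne0$, then $C^I=D^I$ by \eqref{update}. So $K$ is a cocircuit of both oriented matroids, and $Z=K\circ Z'$ is a covector of both. This always happens when we start from $\M$, which proves (ii). If instead $C^I_j=0$, then $K=\pm D^I$, and \eqref{update} gives $K_j=\epsilon K_i$. Since $K\le Z$ and $K_j\neq0$, we get $Z_j=\epsilon Z_i$. This proves (iii).
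\end{proof}

\begin{cor}[preserving the bound]\label{preserve}
Let $\N$ be the $i\to_\epsilon j$-perturbation of $\M$, where either $|i-j|=1$ and $\epsilon=+$, or $\{i,j\}=\{1,n\}$ and $\epsilon=(-1)^m$. Then $\var\le m$ holds on $\cov(\M)$ iff it holds on $\cov(\N)$.
\end{cor}

\begin{proof}
Since $\M\le\N$, the bound for $\N$ implies the bound for $\M$. Conversely, assume the bound for $\M$, and let $Z\in\cov(\N)\setminus\cov(\M)$. Deleting the $j$th entry of $Z$ leaves the restriction of a covector of $\M$, which has at most $m$ sign changes. By Lemma~\ref{one_step}(iii), the deleted entry is $0$ or $\epsilon Z_i$. Reinserting a zero, or a copy of a neighboring entry, creates no sign change. In the only remaining case, $j\in\{1,n\}$ and $Z_1Z_n=(-1)^m$. Then $\var(Z)\le m+1$ and $\var(Z)\equiv m\pmod 2$, so $\var(Z)\le m$.
\end{proof}

Lemma~\ref{one_step}(i) suggests a game. Place a token on each element of a $k$-set, and read a sequence of arrows. At the term $i\to j$ we may pass, or we may move a token from $i$ to $j$, provided that $i$ is occupied and $j$ is vacant. {\itshape The bases of the final oriented matroid are exactly the positions reachable from bases of $\M$.}

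\begin{lem}[sliding tokens]\label{tokens}
With each of the four sequences, any $k$-set $B$ can be carried to any $k$-set $J$.
\end{lem}

\noindent For example, with $n=5$, sequence (A) carries $\{1,2,5\}$ to $\{2,3,4\}$ by using $2\to3$ in the first round, $1\to2$ in the second, and $5\to4$ in the third.

\begin{proof}
Moving a token from $i$ to $j$ moves a vacancy from $j$ to $i$. Taking complements therefore reduces (A$'$) to (A), and (B$'$) to (B).

Let $b_1<\dots<b_k$ be the current positions of the tokens, and let $j_1<\dots<j_k$ be the elements of $J$. If $t$ is the largest index with $b_t<j_t$, then token $t$ has a clear path to $j_t$, because either $t=k$ or $b_{t+1}\ge j_{t+1}>j_t$. It can slide there using the consecutive terms $b_t\to(b_t+1),\dots,(j_t-1)\to j_t$, and the tokens stay in order. Symmetrically, the first token with $b_t>j_t$ can slide left to $j_t$. A round of (A) contains the terms for any one slide, so $k$ rounds bring all the tokens to their destinations.

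For (B), we are free to rotate the labels. Choose $q\in[n]$ minimizing $|B\cap[q]|-|J\cap[q]|$, and relabel cyclically so that $q$ becomes $n$. Then $|B\cap[p]|\ge|J\cap[p]|$ for all $p$, which means that $b_t\le j_t$ for all $t$. Now slide tokens $k,k-1,\dots,1$ to the right in $k$ successive rounds. Since $b_k\ge k$ and $j_1\le n-k+1$, we need neither the first $k-1$ nor the last $k$ of these $kn$ terms. The remaining block has length $kn-2k+1$. As the period is $n$, a copy of this block occurs within any $(kn-2k+1)+(n-1)=k(n-2)+n$ consecutive terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perturbation}]
Starting from any one basis of $\M$, Lemma~\ref{tokens} shows that every $k$-set is a basis of $\N$. Lemma~\ref{one_step}(ii) gives $\M\le\N$. Corollary~\ref{preserve} gives (i) $\Leftrightarrow$ (ii), and the uniform case of Theorem~\ref{criterion} gives (ii) $\Leftrightarrow$ (iii).
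\end{proof}

\begin{rmk}\label{sharp}
The number of rounds in (A) and the number of terms in (B) cannot be lowered. Let $\M$ have $[k]$ as its only basis, and try to reach $J=\{n-k+1,\dots,n\}$. The tokens must make their first moves in the order $k,k-1,\dots,1$, with token $t$ using $t\to(t+1)$. In (A) these moves fall in $k$ different rounds. In (B) they are at least $n-1$ terms apart. If (B) begins just after the term $k\to(k+1)$, then token $1$ first moves no earlier than term $n+(k-1)(n-1)$. It then needs at least $n-k-1$ more moves, for a total of $k(n-2)+n$ terms. The claims for (A$'$) and (B$'$) follow by taking complements.
\end{rmk}

We finish with the density statements, which are Theorem 3.15 of \cite{Karp}.

\begin{thm}\label{density}
Let $m\ge k-1$. \\
(i) An oriented matroid $\M$ of rank $k$ on $[n]$ satisfies $\var\le m$ on its covectors iff $\M\le\N$ for some uniform $\N$ of rank $k$ satisfying the same bound. \\
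(ii) The set $T:=\{V\in\Gr_{k,n}:\var\le m\text{ on }V\}$ is the closure of its set of generic elements.
\end{thm}

\begin{proof}
Part (i) follows from Theorem~\ref{perturbation}, since $\var$ preserves order.

For (ii), let $V$ be the row span of a matrix with columns $x_1,\dots,x_n$, and replace $x_j$ by $x_j+\epsilon\alpha x_i$ with $\alpha>0$. Minors avoiding column $j$ do not change. For a $(k-1)$-set $I$ avoiding $j$, with columns $x_I$, the minor $\det(x_j,x_I)$ becomes $\det(x_j,x_I)+\epsilon\alpha\det(x_i,x_I)$. For small $\alpha$ its sign is given by \eqref{update}. So the new row span realizes the $i\to_\epsilon j$-perturbation of $\M(V)$.

Do this for each term of one of the four sequences, choosing each $\alpha$ after the previous ones. We obtain $V'$ as close to $V$ as we wish. By Theorem~\ref{perturbation}, $V'$ is generic, and $V'\in T$ iff $V\in T$. Finally, $T$ is closed: if $v\in V$ has $\var(v)>m$, then every subspace near $V$ contains a vector near $v$, and such a vector also has more than $m$ sign changes.
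\end{proof}

Sequence (A) does not depend on $m$, so the resulting $V'$ serves for all $m\ge k-1$ at once. By Theorem~\ref{criterion}(i), the maximum of $\var$ is at least $k-1$ on both $V$ and $V'$. The two maxima are therefore equal, which completes the proof of Theorem~\ref{intro_perturb}.

\end{document}
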